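# A short proof of Shchigolev's folding theorem for Bott–Samelson varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shchigolev proved that every morphism of his folding category induces a map on the torus-equivariant cohomology of Bott–Samelson varieties. We prove this in about a page, from one identity in the Weyl group and the Leray–Hirsch theorem. The same identity gives short proofs of his two theorems on which morphisms come from equivariant maps, and removes their simply laced hypothesis.

## 1. Statements

Let $G$ be a connected complex semisimple group, with maximal torus $T$, Borel subgroup $B\supset T$ and Weyl group $W$. The roots of $B$ are the positive ones. Let $Q\subset X\subset\Lambda$ be the root lattice, the character lattice of $T$ and the weight lattice. Cohomology has coefficients in a commutative ring $k$. The group $W$ acts on
$$S=H_T^*(\mathrm{pt})=\operatorname{Sym}_k(X\otimes k).$$

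Let $s=(s_1,\dots,s_r)$ be a sequence of simple reflections, with simple roots $\alpha_i$ and parabolic subgroups $P_i=B\cup Bs_iB$. Through $[g_1,\dots,g_r]\mapsto(g_1B,g_1g_2B,\dots)$, we use the standard model of the Bott–Samelson variety (see [M]):
$$\mathrm{BS}(s)=\{(x_1,\dots,x_r)\in(G/B)^r : x_{i-1}\text{ and }x_i\text{ have the same image in }G/P_i\},\qquad x_0=B.$$
Write $\pi_i(x)=x_i$. Data attached to a second sequence $s'$ carry primes.

A *gallery* is an element $\gamma$ of $\Gamma_s=\prod_i\{e,s_i\}$. Put
$$\mathbf e=(e,\dots,e),\qquad \gamma^i=\gamma_1\cdots\gamma_i,\qquad t_i(\gamma)=\gamma^is_i(\gamma^i)^{-1}.$$
The *fold* $f_i$ replaces the entry $\gamma_i$ by $\gamma_is_i$. The map $\gamma\mapsto(\gamma^iB)_i$ identifies $\Gamma_s$ with $\mathrm{BS}(s)^T$. Let $\mathcal X(s)$ be the image of the restriction map
$$H_T^*(\mathrm{BS}(s))\to H_T^*(\Gamma_s)=\operatorname{Map}(\Gamma_s,S).$$

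The *folding category* $\widetilde{\mathbf{Seq}}$ of [S1] has the sequences $s$ as objects. A morphism $m=(p,w,\varphi):s\to s'$ consists of a strictly increasing map $p:\{1,\dots,r\}\to\{1,\dots,r'\}$, an element $w\in W$ (the *rotation*) and a map $\varphi:\Gamma_s\to\Gamma_{s'}$, such that for all $\gamma$ and $i$
$$t_{p(i)}(\varphi(\gamma))=w\,t_i(\gamma)\,w^{-1},\qquad \varphi(f_i\gamma)=f_{p(i)}\varphi(\gamma).\tag{M}$$
Composition is componentwise. For such a morphism we always write
$$\delta=\varphi(\mathbf e),\qquad \bar\jmath=\#\{i:p(i)\le j\}.$$
Thus $p(i)\le j$ if and only if $i\le\bar\jmath$.

The subcategory $\mathbf{Seq}$ consists of the inclusions of subsequences, that is, the morphisms with $w=e$ and $\delta=\mathbf e$. The canonical embeddings $x\mapsto(x_{\bar\jmath})_j$ make $\mathrm{BS}$ a functor from $\mathbf{Seq}$ to $T$-spaces.

Here is the main theorem of [S1] (Theorem 3.4.1 and §3.5; we use the numbering of the 2017 preprint).

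**Theorem A.** *Let $k$ be any commutative ring.*

1. *For every morphism $m=(p,w,\varphi):s\to s'$ and every $g\in\mathcal X(s')$, the function $g_m(\gamma)=w^{-1}\big(g(\varphi(\gamma))\big)$ belongs to $\mathcal X(s)$.*
2. *The functor $H_T^*\circ\mathrm{BS}$ extends to a contravariant functor $\widetilde H$ on $\widetilde{\mathbf{Seq}}$ such that $\widetilde H(m)$ restricts to $g\mapsto g_m$ on fixed points.*

The maps $\widetilde H(m)$ are homomorphisms of graded rings. As the formula for $g_m$ requires, they are $S$-linear up to the twist by $w^{-1}$.

The other two theorems of [S1] use the following terms. A *$T$-curve* is the closure of a one-dimensional $T$-orbit. The morphism $m$ is

- *topological* if $\varphi$ extends to a $T$-equivariant map $\mathrm{BS}(s)\to\mathrm{BS}(s')$ that is continuous in the metric topology;
- *weakly curve preserving* if, whenever $\gamma$ and $f_i\gamma$ lie on a common $T$-curve, so do their images under $\varphi$;
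- *of positive sign* if $\varphi(\gamma)^{p(i)}\alpha'_{p(i)}=w\gamma^i\alpha_i$ for all $\gamma$ and $i$.

**Theorem B.** *For $G$ of any type, the following conditions on a morphism $m=(p,w,\varphi)$ are equivalent.*

- (a) *$m$ is topological.*
- (b) *$(p,e,\varphi)$ is a weakly curve preserving morphism of positive sign.*
- (c) *$(p,e,\varphi)$ is a morphism, and $(\delta^j)^{-1}\alpha_i>0$ whenever $p(i)\le j$.*
- (d) *$\varphi$ extends to a $T$-equivariant closed embedding of varieties $\mathrm{BS}(s)\to\mathrm{BS}(s')$.*

Consider the condition

> **(K)** $k$ is an integral domain, and no root is zero in $S$.

A root can be divisible in $X$ only by $2$, and only if it is a long root in a component of type $C_n$ (including $C_1=A_1$ and $C_2=B_2$). So (K) holds for the rings used in [S1], which are principal ideal domains with $2$ invertible when such a component occurs.

**Theorem C.** *Assume* (K)*, let $G$ be of any type, and let $\mathbf{Seq}\subset\mathbf{Seq}'\subset\widetilde{\mathbf{Seq}}$ be an intermediate category. The following are equivalent.*

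1. *$\mathrm{BS}$ extends to a functor $\mathrm{BS}'$ from $\mathbf{Seq}'$ to $T$-spaces with $H_T^*\circ\mathrm{BS}'=\widetilde H|_{\mathbf{Seq}'}$.*
2. *Every morphism of $\mathbf{Seq}'$ is topological, and its rotation acts trivially on $S$.*

If $\operatorname{char}k\ne2$, the condition on the rotation means $w=e$, which is how [S1] states it. In characteristic $2$ that statement needs the correction made here; see the remark in §5.

## 2. Previous work and what is new

I know of two earlier proofs of Theorem A, both due to Shchigolev.

- The proof in [S1] verifies the congruences by which Härterich [Hä] describes $\mathcal X(s)$. It passes to $SL_2$-subgroups, proves a strengthened localization formula for them by induction, and then changes coefficients.
- The proof in [S2] is topological and avoids Härterich's criterion. It replaces $T$ by its compact torus and works with compact Bott–Samelson spaces for sequences of arbitrary reflections, together with certain subspaces of these. This gives an embedding that is equivariant up to $w$. Stiefel manifolds are used to obtain the action of $W$ on equivariant cohomology. The embedding has independent interest and is applied in [S3].

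The proof in §3 needs no congruences, localization formula, auxiliary Bott–Samelson spaces or map of spaces realizing $m$. Its point is that $g\mapsto g_m$ is a ring homomorphism which *sends each standard generator to a standard generator plus a constant*.

The generators themselves are classical. They go back to Bott–Samelson [BS] and Demazure [D]; for equivariant versions see [W], [LZ] and [S2, §6]. We include the short proof that they generate.

The implication (a)⇒(b) of Theorem B is in [S1, Theorem 4.3.8]. The converse, and the construction of $\mathrm{BS}'$ in [S1, Theorem 4.4.2], are proved there for simply laced $G$ by computing transition functions between charts. To my knowledge, the following are new:

1. the proof of Theorem A;
2. the criterion (c), which involves only one gallery;
3. the removal of the simply laced hypothesis from Theorems B and C, with proofs that use no charts.

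No result of [S1], [S2], [S3] or [Hä] is used. Besides the basic structure theory of $G$, the proofs use the following case of the Leray–Hirsch theorem [Ha, Theorem 4D.1].

> Let $E\to Y$ be a fibre bundle with fibre $\mathbb P^1$, and let $\xi\in H^2(E;k)$ restrict to a generator of $H^2$ of every fibre. Then $H^*(E;k)$ is a free $H^*(Y;k)$-module with basis $1,\xi$.

## 3. Proof of Theorem A

**Lemma 1.** *For every morphism $(p,w,\varphi)$, every gallery $\gamma$ and every $j$,*
$$\varphi(\gamma)^j=w\,\gamma^{\bar\jmath}\,w^{-1}\,\delta^j .$$

*Proof.* The identity holds for $\gamma=\mathbf e$, and every gallery is obtained from $\mathbf e$ by folds. Replacing $\gamma$ by $f_i\gamma$ leaves $\gamma^n$ unchanged if $n<i$, and multiplies it on the left by $t_i(\gamma)$ if $n\ge i$. By (M), this replacement therefore changes neither side of the identity if $j<p(i)$. If $j\ge p(i)$, it multiplies both sides on the left by $wt_i(\gamma)w^{-1}$. ∎

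For $0\le i\le r$ and $\lambda\in\Lambda$, define
$$c_{i,\lambda}(\gamma)=\gamma^i\lambda-\lambda .$$
These values lie in $Q\subset X$, so $c_{i,\lambda}$ defines a function $\Gamma_s\to S$.

**Lemma 2.** *$\mathcal X(s)$ is the $S$-subalgebra of $\operatorname{Map}(\Gamma_s,S)$ generated by the $c_{i,\lambda}$.*

*Proof.* Let $\tilde G$ be the simply connected cover of $G$, and let $\tilde B,\tilde T$ be the preimages of $B,T$. On $G/B=\tilde G/\tilde B$ consider the $\tilde T$-equivariant line bundle
$$\mathcal L_\lambda=(\tilde G\times^{\tilde B}\mathbb C_\lambda)\otimes\mathbb C_{-\lambda},$$
where the second factor is the trivial bundle on which $\tilde T$ acts by $-\lambda$. The centre of $\tilde G$ acts trivially on $\mathcal L_\lambda$, so this bundle is $T$-equivariant. Its weight at $vB$, for $v\in W$, is $v\lambda-\lambda$. Hence $c_{i,\lambda}$ is the restriction of the Chern class $c_1^T(\pi_i^*\mathcal L_\lambda)$, and lies in $\mathcal X(s)$.

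We show by induction on $r$ that these Chern classes generate $H_T^*(\mathrm{BS}(s))$ over $S$. The case $r=0$ is trivial. For $r>0$, forgetting $x_r$ makes $\mathrm{BS}(s)$ an equivariant $\mathbb P^1$-bundle over $\mathrm{BS}(s^-)$, where $s^-=(s_1,\dots,s_{r-1})$. The map $\pi_r$ identifies its fibres with translates of $P_r/B$. On these curves $\mathcal L_\lambda$ has degree $-\langle\lambda,\alpha_r^\vee\rangle$. Let $\omega$ be the fundamental weight for $\alpha_r$, and put $\xi=c_1^T(\pi_r^*\mathcal L_\omega)$. Leray–Hirsch, applied to the Borel constructions, shows that
$$H_T^*(\mathrm{BS}(s))\text{ is free over }H_T^*(\mathrm{BS}(s^-))\text{ with basis }1,\xi.\tag{1}$$
This completes the induction. ∎

**Proof of Theorem A(1).** The map $g\mapsto g_m$ is a ring homomorphism $\operatorname{Map}(\Gamma_{s'},S)\to\operatorname{Map}(\Gamma_s,S)$ that takes constants to constants. By Lemma 2 it suffices to treat $g=c'_{j,\lambda}$. Put $\mu=w^{-1}\delta^j\lambda$. Lemma 1 gives $g_m(\gamma)=\gamma^{\bar\jmath}\mu-w^{-1}\lambda$, that is,
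$$\boxed{(c'_{j,\lambda})_m=c_{\bar\jmath,\mu}+w^{-1}(\delta^j\lambda-\lambda).}$$
The last term is a constant in $Q$, so the right side lies in $\mathcal X(s)$. ∎

**Proof of Theorem A(2).** First assume (K). Restriction to fixed points is then injective. This is standard, and we recall the reason. If two galleries $\gamma,\eta$ first differ at place $i$, and $\omega$ is the fundamental weight for $\alpha_i$, then
$$c_{i,\omega}(\gamma)-c_{i,\omega}(\eta)=\pm\gamma^{i-1}\alpha_i\ne0\quad\text{in the domain }S.\tag{2}$$
Suppose a class $a+b\xi$, written as in (1), vanishes on $\Gamma_s$. Compare its values at the two galleries above each point of $\Gamma_{s^-}$. By (2), $b$ vanishes on $\Gamma_{s^-}$, and hence so does $a$. By induction $a=b=0$.

So $H_T^*(\mathrm{BS}(s))=\mathcal X(s)$, and we set $\widetilde H(m)(g)=g_m$. This is a functor, since $g_{\mathrm{id}}=g$ and $g_{m'm}=(g_{m'})_m$. For $m$ in $\mathbf{Seq}$, the canonical embedding restricts to $\varphi$ by Lemma 1, so it induces $\widetilde H(m)$.

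This covers the rings of [S1], and also $k=\mathbb Z$. By (1), integral cohomology is free of finite rank in each degree. For arbitrary $k$ we may therefore tensor the integral functor with $k$. ∎

## 4. Proof of Theorem B

Let $\nu$ be a cocharacter of $T$. Say that a point $z$ *flows from $a$ to $b$ under $\nu$* if $\nu(t)z$ tends to $a$ as $t\to0$ and to $b$ as $t\to\infty$.

For $p(i)\le j$, let $\beta_{ij}$ be the one of the two roots $\pm w\alpha_i$ for which $(\delta^j)^{-1}\beta_{ij}>0$.

**Lemma 3.** *If some $z\in\mathrm{BS}(s')$ flows from $\varphi(f_i\mathbf e)$ to $\varphi(\mathbf e)$ under $\nu$, then $\langle\beta_{ij},\nu\rangle\ge0$ for all $j\ge p(i)$.*

*Proof.* Put $u=\delta^j$ and $\beta=\beta_{ij}$. By Lemma 1, $\pi_j(z)$ flows from $s_\beta uB$ to $uB$. Embed $G/B$ in $\mathbb P(V)$, where $V$ is irreducible with regular dominant highest weight $\lambda$. The point $vB$ becomes a line of weight $v\lambda$.

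Decompose a vector representing $\pi_j(z)$ into $\nu$-weight vectors. The component of greatest weight gives the limit at $\infty$, and that of least weight gives the limit at $0$. Therefore
$$0\le\langle u\lambda-s_\beta u\lambda,\nu\rangle=\langle u\lambda,\beta^\vee\rangle\langle\beta,\nu\rangle .$$
The factor $\langle u\lambda,\beta^\vee\rangle$ is positive because $u^{-1}\beta>0$. ∎

We apply this to the $T$-curves
$$C_i=\{(\underbrace{B,\dots,B}_{i-1},y,\dots,y):y\in P_i/B\}\subset\mathrm{BS}(s).$$
The curve $C_i\cong\mathbb P^1$ has fixed points $\mathbf e$ and $f_i\mathbf e$, and its tangent weight at $\mathbf e$ is $-\alpha_i$. So its other points flow from $f_i\mathbf e$ to $\mathbf e$ whenever $\langle\alpha_i,\nu\rangle>0$.

**(a)⇒(c).** A continuous equivariant map preserves flows. By Lemma 3, $\langle\beta_{ij},\nu\rangle\ge0$ for every $\nu$ with $\langle\alpha_i,\nu\rangle>0$. So the root $\beta_{ij}$ is a positive multiple of $\alpha_i$, and hence equals $\alpha_i$. This gives the inequalities in (c). It also gives $w\alpha_i=\pm\alpha_i$ for all $i$. Thus $w$ commutes with every $s_i$, hence with every $t_i(\gamma)$, and $(p,e,\varphi)$ satisfies (M).

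Conditions (b) and (c) both say that $(p,e,\varphi)$ is a morphism, so from now on we take $w=e$. By (M) at $\gamma=\mathbf e$,
$$\delta^{p(i)}\alpha'_{p(i)}=\pm\alpha_i.\tag{3}$$
By Lemma 1, the morphism has positive sign exactly when all signs in (3) are $+$.

**(b)⇒(c).** Since $C_i$ is a $T$-curve, some $T$-curve $\overline{Tz}$ contains the distinct fixed points $\varphi(f_i\mathbf e)$ and $\varphi(\mathbf e)$. The orbit $Tz$ is a one-dimensional quotient torus of $T$. Choose $\nu$ that acts nontrivially on it and has $\langle\alpha_i,\nu\rangle\ne0$.

The map $t\mapsto\nu(t)z$ extends to a surjection $\mathbb P^1\to\overline{Tz}$, so the two fixed points are the images of $0$ and $\infty$. After replacing $\nu$ by $-\nu$ if necessary, Lemma 3 applies. As $\beta_{ij}=\pm\alpha_i$, it shows that $\beta_{ij}$ does not depend on $j$. Positive sign gives $\beta_{i,p(i)}=\alpha_i$, and (c) follows.

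**(c)⇒(d).** For a root $\alpha$, let $G_\alpha$ be the subgroup generated by $T$ and the root subgroups $U_{\pm\alpha}$. Let $L_i$ be the standard Levi subgroup generated by $T,G_{\alpha_1},\dots,G_{\alpha_i}$.

Its Borel subgroup $B_i=B\cap L_i$ is generated by $T$ and the $U_\alpha$ with $\alpha$ a nonnegative combination of $\alpha_1,\dots,\alpha_i$. By (c), $B_{\bar\jmath}$ therefore fixes the point $\delta^jB$. The stabilizer of this point in $L_{\bar\jmath}$ is then parabolic and solvable, so it equals $B_{\bar\jmath}$. Hence
$$\rho_j:L_{\bar\jmath}B/B\to G/B,\qquad gB\mapsto g\delta^jB\quad(g\in L_{\bar\jmath})$$
is a well-defined $T$-equivariant closed embedding.

Since $P_i=G_{\alpha_i}B$, every $x\in\mathrm{BS}(s)$ can be written as $x_i=g_iB$ with $g_0=1$ and $g_i\in g_{i-1}G_{\alpha_i}$. In particular $g_i\in L_i$. So we obtain a $T$-equivariant morphism $\psi_m:\mathrm{BS}(s)\to(G/B)^{r'}$ by setting
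$$\psi_m(x)_j=\rho_j(x_{\bar\jmath})=g_{\bar\jmath}\,\delta^jB.\tag{4}$$
It is a closed embedding, because its coordinates $\rho_{p(i)}(x_i)$ already define one. It extends $\varphi$ by Lemma 1.

To see that it lands in $\mathrm{BS}(s')$, we check that coordinates $j-1$ and $j$ have the same image in $G/P'_j$. We have $\delta^{j-1}P'_j=\delta^jP'_j$. If $j\notin\operatorname{im}p$, both coordinates use the same $g_{\bar\jmath}$, and we are done. If $j=p(i)$, they use $g_{i-1}$ and $g_i$. By (3),
$$g_{i-1}^{-1}g_i\in G_{\alpha_i}=\delta^jG_{\alpha'_j}(\delta^j)^{-1},$$
and this group fixes the point $\delta^jP'_j$. This proves (d).

**(d)⇒(a)** is trivial.

**(c)⇒(b).** The embedding (4) takes $T$-curves to $T$-curves. Condition (c) with $j=p(i)$ makes all signs in (3) positive. ∎

## 5. Proof of Theorem C

**(1)⇒(2).** Let $m=(p,w,\varphi)$ be in $\mathbf{Seq}'$, and put $F=\mathrm{BS}'(m)$. The map $F$ sends fixed points to fixed points, and $F^*=\widetilde H(m)$ gives
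$$g(F(\gamma))=w^{-1}\big(g(\varphi(\gamma))\big)\qquad\text{for all }g\in\mathcal X(s'),\ \gamma\in\Gamma_s.$$
Taking $g$ constant shows that $w$ acts trivially on $S$. By equation (2), $\mathcal X(s')$ separates the points of $\Gamma_{s'}$. Hence $F(\gamma)=\varphi(\gamma)$, and $m$ is topological.

**(2)⇒(1).** Using Theorem B, set $\mathrm{BS}'(m)=\psi_m$, the map (4) attached to $(p,e,\varphi)$. On fixed points, both $\psi_m^*$ and $\widetilde H(m)$ are $g\mapsto g\circ\varphi$. They are therefore equal, by injectivity of restriction. For $m$ in $\mathbf{Seq}$, which includes the identities, $\delta=\mathbf e$ and (4) is the canonical embedding.

It remains to check composition. Let $m'=(p',w',\varphi'):s'\to s''$ be a second morphism of $\mathbf{Seq}'$, and put $\varepsilon=\varphi'(\mathbf e)$. Fix an index $n$ of $s''$, and put
$$j=\#\{a:p'(a)\le n\},\qquad i=\bar\jmath=\#\{b:p'p(b)\le n\}.$$
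The group $L'_j$ contains the representatives of $\delta^a$ for $a\le j$. By (3) it therefore contains $G_{\alpha_b}$ for $b\le i$. So $g_i\delta^j\in L'_j$, and we may use this element to evaluate $\rho'_n$ at $\psi_m(x)_j=g_i\delta^jB$. This gives
$$\psi_{m'}(\psi_m(x))_n=g_i\,\delta^j\varepsilon^nB=g_i\,\varphi'(\delta)^nB=\psi_{m'm}(x)_n ,$$
where the middle equality is Lemma 1 for $(p',e,\varphi')$. ∎

**Remark.** If $\operatorname{char}k\neq2$, then $W$ acts faithfully on $S$. In odd characteristic $\ell$ this is Minkowski's lemma: reduction modulo $\ell$ is injective on finite subgroups of $GL_n(\mathbb Z)$.

In characteristic $2$, "acts trivially on $S$" cannot be replaced by "$w=e$". Take $G$ of type $D_4$ and $k=\mathbb F_2$. The element $-1\in W$ is central and acts trivially on $S$. The triples $(p,\pm1,\varphi)$ with $(p,e,\varphi)$ in $\mathbf{Seq}$ form an intermediate category, and forgetting the rotation defines a functor $\mathrm{BS}'$ on it.

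## References

- [BS] R. Bott and H. Samelson, *Applications of the theory of Morse to symmetric spaces*, Amer. J. Math. 80 (1958), 964–1029.
- [D] M. Demazure, *Désingularisation des variétés de Schubert généralisées*, Ann. Sci. École Norm. Sup. (4) 7 (1974), 53–88.
- [Ha] A. Hatcher, *Algebraic Topology*, Cambridge University Press, 2002.
- [Hä] M. Härterich, *The T-equivariant cohomology of Bott–Samelson varieties*, arXiv:math/0412337.
- [LZ] H. Li and C. Zhong, *On equivariant oriented cohomology of Bott–Samelson varieties*, arXiv:2004.07680.
- [M] P. Magyar, *Bott–Samelson varieties and configuration spaces*, arXiv:alg-geom/9611019.
- [S1] V. Shchigolev, *Categories of Bott–Samelson varieties*, arXiv:1708.03611; Algebr. Represent. Theory 23 (2020), 349–391.
- [S2] V. Shchigolev, *Nested fibre bundles in Bott–Samelson varieties*, arXiv:2006.00551.
- [S3] V. Shchigolev, *Galleries for root subsystems*, arXiv:2111.12121.
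- [W] M. Willems, *Cohomologie et K-théorie équivariantes des variétés de Bott–Samelson et des variétés de drapeaux*, Bull. Soc. Math. France 132 (2004), 569–589.
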